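\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\metric}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\title[Spectral comparison by a divergence inequality]{A short proof of the spectral Bishop--Gromov and Bonnet--Myers theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
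We give a short proof of the theorem of Antonelli and Xu that bounds the volume and the diameter of a closed manifold of dimension $n\geq3$ satisfying
\[
\lambda_1(-\gamma\Delta+\Ric)\geq n-1,\qquad 0\leq\gamma\leq\frac{n-1}{n-2},
\]
including its rigidity statement. We apply Bochner's formula once, to a solution of an eikonal equation, and then compute the divergence of one explicit vector field. No geometric measure theory, conformal curvature formula, Jacobian estimate or Sturm comparison is needed.

The same computation shows that the diameter grows at most logarithmically in the ratio between the maximum and the minimum of the first eigenfunction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

This note gives a short proof of the following theorem of Antonelli and Xu \cite[Theorem 1]{AX}. Manifolds are connected and have no boundary, and $\Ric(x)$ stands for the least eigenvalue of the Ricci tensor at $x$.

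\begin{theorem}[Antonelli--Xu]\label{thm:main}
Let $(M^n,g)$ be a closed Riemannian manifold, $n\geq3$. Fix $\lambda>0$ and $\gamma\in\big[0,\frac{n-1}{n-2}\big]$, and suppose that a smooth function $u>0$ on $M$ satisfies
\begin{equation}\label{eq:spectral}
\gamma\Delta u\leq\big(\Ric-(n-1)\lambda\big)u.
\end{equation}
Then the Riemannian universal cover $\tilde M$ has the following properties.
\begin{enumerate}
\item\label{item:diam} Its diameter satisfies
\begin{equation}\label{eq:diam}
\diam(\tilde M)\leq\frac{\pi}{\sqrt\lambda}\Big(\frac{\max u}{\min u}\Big)^{\frac{n-3}{n-1}\gamma}.
\end{equation}
Hence $\pi_1(M)$ is finite.
\item\label{item:vol} Its volume satisfies
\begin{equation}\label{eq:vol}
\vol(\tilde M)\leq\lambda^{-n/2}\vol(\Sph^n).
\end{equation}
In case of equality, $\tilde M$ is the round sphere of radius $\lambda^{-1/2}$ and, if $\gamma>0$, every such $u$ is constant.
\end{enumerate}
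\end{theorem}

For $\gamma=0$ the function $u$ cancels from \eqref{eq:spectral} and is arbitrary, so the assertion about $u$ in \cite{AX} must be read with $\gamma>0$. For the formulation in terms of $\lambda_1$ used in the abstract, see Remark \ref{rmk:eigen}.

With a few more lines, the power in \eqref{eq:diam} becomes a logarithm. We have not found this improvement in the literature.

\begin{theorem}\label{thm:log}
Under the hypotheses of Theorem \ref{thm:main},
\begin{equation}\label{eq:log}
\diam(\tilde M)\leq\frac1{\sqrt\lambda}\Big(\pi+\frac{n-3}{n-1}\,\gamma\log\frac{\max u}{\min u}\Big).
\end{equation}
\end{theorem}

We now compare the argument with the earlier proofs, and record what it borrows.
\begin{enumerate}[label=(\roman*), topsep=2pt, itemsep=2pt]
\item The proof in \cite{AX} uses warped $\mu$-bubbles for the diameter and a weighted isoperimetric profile for the volume, extending the three-dimensional argument of \cite{CLMS}. It relies on existence and regularity of minimizers, and treats their singularities separately when $n\geq8$. We take from \cite{AX} the volume weight $u^{2\gamma/(n-1)}$, the normalization $\min u=1$, and the reduction of the equality case to the classical one.

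\item The closest work, and the simplest earlier proof we know, is that of Hong and Wang \cite[Corollary 1.4]{HW}. They avoid minimizing hypersurfaces by following the geodesics of $u^{2\gamma}g$ from a minimum point of $u$, and we use the same geodesics. Their volume bound takes four steps \cite[Sections 2 and 3.1]{HW}. First, the conformal transformation laws of the Ricci tensor and of the Hessian give a Riccati formula for a weighted Jacobian. Second, a Wronskian argument compares a root of this Jacobian with the solution of a Sturm--Liouville problem that depends on the ray. Third, each ray is reparametrized. Fourth, another Sturm comparison bounds that solution by a sine.

Here the first step is replaced by Bochner's formula in the original metric, and the other three by the one-line computation \eqref{eq:div}. This is the simplification that we claim.

\item The inequality in Lemma \ref{lem:bochner} is not new. It is equivalent to the differential inequality in \cite[Lemma 2.2]{HW}. It also follows from the Riccati inequality of Wylie and Yeroshkin \cite[Section 4.1]{WY}, applied to the metric $u^{2\gamma}g$ and the potential $(n-2)\gamma\log u$. We derive it directly, with the Hessian estimate behind the refined Kato inequality of Yau \cite{Yau}. The use of conformal geodesics under spectral hypotheses goes back to Shen and Ye \cite{ShenYe}; see also \cite{CMMR}.

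\item The function $F$ in \eqref{eq:F} is the integrand of the Heintze--Karcher inequality \cite{HK}. The idea of differentiating a function of the mean curvature along the normal flow of a conformal metric appears in Brendle's proof of an inequality of that type \cite{Brendle}.
\end{enumerate}

\subsection{Strategy of the proof}

Normalize $\lambda=1$ and $\min u=1$. The distance $r$ from a point in the metric $u^{2\gamma}g$ solves $|\D r|=u^\gamma$. Put $\rho=u^{2\gamma/(n-1)}$ and define a function $y$ by the first relation below. Bochner's formula gives the second:
\begin{equation}\label{eq:system}
\Delta r=(n-1)\rho y,\qquad\metric{\D r}{\D y}\leq-\rho(1+y^2).
\end{equation}
Thus $\arctan y$ decreases at a definite rate along the gradient lines of $r$. Its range has length $\pi$, which bounds the diameter.

For the volume, the point is that $u$ enters both relations in \eqref{eq:system} through the same factor $\rho$. On the round sphere, where $\rho=1$ and $y=\cot r$, there is an increasing function $F\geq0$ with $\dive(F(y)\D r)=-1$. The \emph{same} function then gives
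\[
\dive\big(F(y)\D r\big)\leq-\rho
\]
for every $u$, so no comparison model has to be adapted to the individual rays. If $r$ is centered at a minimum point of $u$, the flux of this field out of the center is $\vol(\Sph^n)$, and \eqref{eq:vol} follows by integration.

\subsection{Organization of the paper}

Section \ref{sec:diam} contains the Bochner computation and the two diameter bounds. Section \ref{sec:vol} contains the volume bound and its equality case.

\subsection{Notations}

Gradients, norms, divergences and integrals refer to $g$, and $t_+=\max\{t,0\}$. Besides Bochner's formula, we use two textbook results, both in \cite[Chapter III]{Chavel}. One is the description of geodesic polar coordinates recalled after Lemma \ref{lem:bochner}. The other, needed only for rigidity, says that a complete $n$-manifold with $\Ric\geq n-1$ and volume $\vol(\Sph^n)$ is isometric to $\Sph^n$.

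\section{The eikonal equation and diameter bounds}\label{sec:diam}

From now on the hypotheses of Theorem \ref{thm:main} are in force. After rescaling $g$ and $u$ we have $\lambda=1$ and $\min u=1$. We lift $g$ and $u$ to $\tilde M$ without changing their names, and set
\[
v:=u^\gamma,\qquad\rho:=v^{\frac2{n-1}},\qquad A:=(\max u)^{\frac{n-3}{n-1}\gamma}.
\]
Since $n\geq3$, we have $1\leq\rho\leq v\leq A\rho$. We claim that
\begin{equation}\label{eq:v}
v\Delta v\leq\frac{|\D v|^2}{n-1}+\big(\Ric-(n-1)\big)v^2.
\end{equation}
For $\gamma=0$ this is \eqref{eq:spectral}. For $\gamma>0$ it follows from \eqref{eq:spectral} and the identity
\[
v\Delta v=\Big(1-\frac1\gamma\Big)|\D v|^2+\frac{\gamma\Delta u}{u}\,v^2,
\]
because $\gamma\leq\frac{n-1}{n-2}$ means exactly that $1-\frac1\gamma\leq\frac1{n-1}$.

\begin{lemma}\label{lem:bochner}
Let $r$ be a smooth solution of $|\D r|=v$ on an open subset of $\tilde M$, and define $y$ by $\Delta r=(n-1)\rho y$. Then
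\begin{equation}\label{eq:key}
\metric{\D r}{\D y}\leq-\rho y^2-\frac{v^2}{\rho}\leq-\rho(1+y^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu:=\D r/v$ and $v_\nu:=\metric{\D v}{\nu}$. Differentiating $|\D r|=v$ gives $\D^2r(\nu,\cdot)=\d v$. In an orthonormal frame starting with $\nu$, the first row and the first column of $\D^2r$ are therefore $\D v$, and the remaining block has trace $\Delta r-v_\nu$. Hence
\[
\begin{aligned}
|\D^2r|^2&\geq|\D v|^2+\big(|\D v|^2-v_\nu^2\big)+\frac{(\Delta r-v_\nu)^2}{n-1}\\
&\geq|\D v|^2+\frac{|\D v|^2-2v_\nu\Delta r+(\Delta r)^2}{n-1},
\end{aligned}
\]
where we divided the nonnegative middle term by $n-1$. Insert this and \eqref{eq:v} into Bochner's formula
\[
v\Delta v+|\D v|^2=\tfrac12\Delta|\D r|^2\geq|\D^2r|^2+\metric{\D r}{\D\Delta r}+\Ric v^2.
\]
The terms in $\Ric$ and in $|\D v|^2$ cancel, leaving
\[
\metric{\D r}{\D\Delta r}-\frac{2v_\nu\Delta r}{n-1}+\frac{(\Delta r)^2}{n-1}+(n-1)v^2\leq0.
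\]
Since $\metric{\D r}{\D\rho}=\frac2{n-1}\rho v_\nu$, the first two terms add up to $(n-1)\rho\metric{\D r}{\D y}$. Dividing by $(n-1)\rho$ gives the first inequality in \eqref{eq:key}. The second holds because $v\geq\rho$.
\end{proof}

The metric $\bar g:=v^2g$ is complete, since $v\geq1$. Given $p\in\tilde M$, let $r$ be the $\bar g$-distance from $p$, and let $U$ be the complement of $p$ and its $\bar g$-cut locus. The set $U$ is open and has full measure. In $\bar g$-polar coordinates it is $\{(r,\xi):\xi\in\Sph^{n-1},\ 0<r<c(\xi)\}$, where $c(\xi)>0$ is the cut time. Every $q\neq p$ is joined to $p$ by a minimizing $\bar g$-geodesic, whose interior is a radial line in $U$. On $U$ the function $r$ is smooth, and its $\bar g$-gradient $v^{-2}\D r$ is the $\bar g$-unit field $\p_r$. Thus
\[
\D r=v^2\p_r,\qquad|\D r|=v,
\]
and Lemma \ref{lem:bochner} applies on $U$.

\begin{proof}[Proof of Item \ref{item:diam} of Theorem \ref{thm:main}]
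Join two points $p\neq q$ by a minimizing $\bar g$-geodesic, and parametrize it by $g$-arclength $s\in[0,\ell]$. For $0<s<\ell$ its velocity is $\D r/v$, so \eqref{eq:key} gives
\[
\frac{\d}{\d s}\arctan y\leq-\frac\rho v\leq-\frac1A.
\]
As $\arctan y\in(-\frac\pi2,\frac\pi2)$, we get $d_g(p,q)\leq\ell\leq\pi A$, which is \eqref{eq:diam}. So $\tilde M$ is compact, and the covering $\tilde M\to M$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Along the same curve, the first inequality in \eqref{eq:key} reads $-\d y/\d s\geq a+y^2/a$, where $a:=v/\rho\in[1,A]$. Therefore
\[
1\leq-\omega(y)\frac{\d y}{\d s},\qquad\text{where}\quad\omega(y):=\max_{1\leq b\leq A}\frac b{b^2+y^2}.
\]
The maximum is attained at the point of $[1,A]$ nearest to $|y|$. Integrating in $s$,
\[
\ell\leq\int_\RR\omega=2\Big(\int_0^1\frac{\d y}{1+y^2}+\int_1^A\frac{\d y}{2y}+\int_A^\infty\frac{A\,\d y}{A^2+y^2}\Big)=\pi+\log A.\qedhere
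\]
\end{proof}

\begin{remark}[Order of growth]
For $n\geq4$ and $\frac4{n-1}<\gamma\leq\frac{n-1}{n-2}$, the examples in \cite[Remark 2]{AX} have diameter larger than $2L$ and $\log(\max u/\min u)=O(L)$, with $L$ arbitrarily large. In that range, the logarithm in \eqref{eq:log} thus cannot be replaced by a function of slower growth.
\end{remark}

\section{A divergence inequality and volume bounds}\label{sec:vol}

For $y\in\RR$ define
\begin{equation}\label{eq:F}
F(y):=\int_0^\pi(\cos t+y\sin t)_+^{n-1}\,\d t.
\end{equation}
In $\Sph^n$, the number $F(\cot r)$ is the volume outside a ball of radius $r$ divided by the area of its boundary.

\begin{lemma}\label{lem:F}
The function $F$ is $C^1$, nonnegative and nondecreasing, and
\[
(1+y^2)F'-(n-1)yF=1,\qquad\lim_{y\to+\infty}\frac{F(y)}{y^{n-1}}=\frac{\vol(\Sph^n)}{\vol(\Sph^{n-1})}.
\]
\end{lemma}

\begin{proof}
Let $f:=\cos t+y\sin t$. As $n\geq3$, the integrand $f_+^{n-1}$ is $C^1$, and it is nondecreasing in $y$ because $\sin t\geq0$. Since $(1+y^2)\p_yf-yf=-\p_tf$, we have
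\[
(1+y^2)F'-(n-1)yF=-\int_0^\pi\p_t\big(f_+^{n-1}\big)\,\d t=1.
\]
Finally, $y^{1-n}F(y)\to\int_0^\pi\sin^{n-1}t\,\d t=\vol(\Sph^n)/\vol(\Sph^{n-1})$ as $y\to+\infty$.
\end{proof}

\begin{proof}[Proof of Item \ref{item:vol} of Theorem \ref{thm:main}]
Choose $p\in\tilde M$ with $u(p)=1$, and let $r$, $U$, $y$ be as in Section \ref{sec:diam}. By Lemmas \ref{lem:bochner} and \ref{lem:F}, on $U$ we have
\begin{equation}\label{eq:div}
\dive\big(F(y)\D r\big)=F'(y)\metric{\D r}{\D y}+F(y)\Delta r\leq-\rho\big[(1+y^2)F'-(n-1)yF\big]=-\rho.
\end{equation}

The field points toward the cut locus, so the cut locus contributes with a favorable sign when we integrate. Precisely, write $\d\!\vol_g=J\,\d r\,\d\xi$ in the polar coordinates of $U$. Since $\D r=v^2\p_r$, inequality \eqref{eq:div} reads $\p_r\big(v^2F(y)J\big)\leq-\rho J$. As $v^2F(y)J\geq0$, for $0<\varepsilon<c(\xi)$ we obtain
\begin{equation}\label{eq:flux}
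\int_\varepsilon^{c(\xi)}\rho J\,\d r\leq\big(v^2F(y)J\big)(\varepsilon,\xi).
\end{equation}

Now let $\varepsilon\to0$. We have $v(p)=1$, so $\bar g=g$ at $p$ and $J/r^{n-1}\to1$. Moreover $r^2$ is smooth near $p$, where it has a critical point with Hessian $2g$. Hence $r\Delta r=\frac12\Delta(r^2)-v^2\to n-1$, that is, $ry\to1$. By Lemma \ref{lem:F}, the right side of \eqref{eq:flux} tends to $\vol(\Sph^n)/\vol(\Sph^{n-1})$ for every $\xi$. Integrating over $\xi\in\Sph^{n-1}$ and using $\rho\geq1$, we conclude that
\begin{equation}\label{eq:weighted}
\vol(\tilde M)\leq\int_{\tilde M}\rho\leq\vol(\Sph^n).
\end{equation}

If $\vol(\tilde M)=\vol(\Sph^n)$, then \eqref{eq:weighted} forces $\rho\equiv1$. Thus $v\equiv1$, and $u$ is constant if $\gamma>0$. Now \eqref{eq:v} says that $\Ric\geq n-1$, and the classical equality case shows that $\tilde M$ is the unit sphere.
\end{proof}

\begin{remark}[The first eigenfunction]\label{rmk:eigen}
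Suppose that $0<\gamma\leq\frac{n-1}{n-2}$ and that $\lambda_1(-\gamma\Delta+\Ric)\geq n-1$ on $M$. The function $\Ric$ is Lipschitz, so a positive first eigenfunction $u$ is $C^2$ by Schauder theory, and it satisfies \eqref{eq:spectral} with $\lambda=1$. As in \cite{Ruviaro}, approximate $u$ in $C^2$ by smooth positive functions. These satisfy \eqref{eq:spectral} with constants $\lambda_j\to1$, so \eqref{eq:diam}, \eqref{eq:log} and \eqref{eq:weighted} pass to the limit. The equality case was deduced from \eqref{eq:weighted} and \eqref{eq:v} alone. Hence both theorems hold for this $u$ as well; compare \cite[Remark 1]{AX}.
\end{remark}

\end{document}
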